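\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newtheorem{hypo}[thm]{Hypotheses}
\newtheorem{que}[thm]{Question}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\vp}{\varphi}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
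\newcommand{\one}{\mathbf{1}}

\title[Weighted approximation and the iterated logarithm]
{Weighted Polynomial Approximation, Cyclicity and the Law of the Iterated Logarithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find an integral test that is necessary and sufficient for every function with Bloch logarithm in a radially weighted Bergman space to be cyclic. The weight is not required to have any regularity. Up to the value of a constant, the same test decides whether, for a weight depending on Green's function, polynomial approximation in the mean is possible on every Jordan domain. The borderline is the function in Makarov's law of the iterated logarithm. We obtain consequences for Bers spaces and for generators of the Wiener algebra.
\end{abstract}

\keywords{polynomial approximation; cyclic vector; Bergman space; Bloch martingale; conformal map}

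\maketitle

\section{Introduction}

\subsection{Motivation}
Let $\Omega$ be a bounded simply connected domain in the plane, and let $\vp$ be a conformal map of the unit disc $\D$ onto $\Omega$. Recall that $\Omega$ is a \emph{Carath\'eodory domain} if its boundary is also the boundary of the unbounded component of the complement of $\overline\Omega$. All Jordan domains have this property.

In 1934, Farrell \cite{Far34} and Markushevich proved that, on any Carath\'eodory domain, the polynomials are dense among the analytic functions that are $p$-integrable with respect to area (see \cite[Chapter~4]{CF24}). The analogous statement for arc length is false. Keldysh and Lavrentiev \cite{KL37} found a Jordan domain with rectifiable boundary such that the polynomials are not dense in the Smirnov class $E^p(\Omega)$; see also \cite{DSS66}, \cite{Kah69} and \cite[Chapter~10]{Dur70}. One can pass gradually from area to arc length by means of weights that are constant on the level lines of Green's function and concentrate more and more near the boundary. This paper is about the point of that scale where approximation breaks down.

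Several parts of the scale have been studied. In \cite{Hed65, Hed68}, Hedberg gave sufficient conditions for weighted approximation on Carath\'eodory domains, and applied them to the problem of Newman, Schwartz and Shapiro \cite{NSS63} on generators of the Wiener algebra. Power weights appear in the \emph{Bers spaces}, defined by the condition
\begin{equation}\label{eq-Bers}
\int_\Omega |f|^p \rho_\Omega^{\,2-pq}\,dA<\infty \qquad (pq>1),
\end{equation}
where $\rho_\Omega$ is the density of the Poincar\'e metric. Metzger \cite{Met74} proved that the polynomials are dense when $p=1$ and $\partial\Omega$ is a rectifiable Jordan curve. Burbea \cite{Bur77} replaced rectifiability by the assumption that $\rho_\Omega^{2-q}$ is integrable for all $q>1$. Brennan's work, surveyed in \cite{Bre19}, concerns the opposite end of the scale, where the weight decays so fast that approximation is possible even on non-Carath\'eodory domains.

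After a change of variables, these become questions about the cyclicity of a power $F$ of $\vp'$ in a radially weighted Bergman space. The usual tool is an argument of Shapiro \cite{Sha64, Sha67} (see also \cite{ASS74}). It applies to power weights when $|F(z)|\ge c(1-|z|)^N$ and $F$ is integrable with an exponent \emph{larger} than $p$. Borichev and Hedenmalm \cite{BH97} showed that this margin cannot be dispensed with in general: there are non-cyclic functions $F$ such that both $F$ and $1/F$ belong to the Bergman space. For rapidly decreasing weights, see \cite{BHV04}. Bounded cyclic functions were described by Korenblum \cite{Kor81} and Roberts \cite{Rob85}, and we refer to Bergqvist, Limani and Malman \cite{BLM25} for more general weights. Those results do not cover $\vp'$, which need not even belong to the Nevanlinna class. Related questions on cyclicity in the Bloch space are treated by Limani and Nicolau in \cite{LN23}.

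Thus two difficulties remain: functions with no margin of integrability, and weights that lie closer to arc length than any power weight. We deal with both.

\subsection{Our setting}
We denote by $m$ the normalized Lebesgue measure on the unit circle $\T$. The following assumptions are in force throughout the paper.

\begin{hypo}\label{hypo}
We have $0<p<\infty$, and $\mu$ is a Borel probability measure on $[0,1)$ such that $\mu([r,1))>0$ for all $r<1$.
\end{hypo}

The space $A^p_\mu$ consists of the analytic functions $f$ on $\D$ with
\[
\|f\|^p:=\int_{[0,1)}\int_\T |f(r\zeta)|^p\,dm(\zeta)\,d\mu(r)<\infty .
\]
A function $F\in A^p_\mu$ is \emph{cyclic} if its polynomial multiples are dense in $A^p_\mu$. Given a real number $s\neq0$, we let $A^p_{\mu,s}(\Omega)$ be the space of analytic functions $f$ on $\Omega$ such that
\begin{equation}\label{eq-space}
\int_{[0,1)}\int_\T |f(\vp(r\zeta))|^p\,|\vp'(r\zeta)|^s\,dm(\zeta)\,d\mu(r)<\infty .
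\end{equation}
If $s=2$ and $d\mu=w(r)\,r\,dr$, then \eqref{eq-space} is a constant multiple of $\int_\Omega|f|^p\,w(|\vp^{-1}|)\,dA$. If $s=1$, it is an average of arc length integrals over the level lines of Green's function. The Smirnov class corresponds to $s=1$ and to the limit case of a point mass at $r=1$.

\begin{defi}
We say that $\Omega$, with the map $\vp$, is \emph{$(\mu,s)$-admissible} if the integral \eqref{eq-space} is finite for $f=1$.
\end{defi}

Admissibility only means that the polynomials belong to the space.

\begin{que}\label{question}
For which $\mu$ are the polynomials dense in $A^p_{\mu,s}(\Omega)$ for every $(\mu,s)$-admissible Jordan domain $\Omega$?
\end{que}

The answer depends on the tails of $\mu$. Put
\begin{equation}\label{eq-test}
\La(x):=\log\frac1{\mu([1-e^{-x},1))},
\qquad
\CI_\mu(a):=\int_1^\infty \exp\Big(-a\,\frac{\La(x)^2}{x}\Big)\,\frac{dx}{x}
\qquad (a>0).
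\end{equation}

\subsection{Main results}
Our first result answers Question~\ref{question}, up to the value of a constant.

\begin{thm}\label{thm-domains}
There are absolute constants $\kappa_0,\kappa_1>0$ with the following properties.
\begin{enumerate}[\rm (i)]
\item Suppose that $\CI_\mu(\kappa_0/s^2)<\infty$, and let $\Omega$ be $(\mu,s)$-admissible. Then $H^\infty(\Omega)$ is dense in $A^p_{\mu,s}(\Omega)$. If $\Omega$ is a Carath\'eodory domain, then the polynomials are dense.
\item Suppose that $\CI_\mu(\kappa_1/s^2)=\infty$. Then there is a $(\mu,s)$-admissible Jordan domain $\Omega$, bounded by a quasicircle, such that $H^\infty(\Omega)$ is not dense in $A^p_{\mu,s}(\Omega)$. In particular, the polynomials are not dense.
\end{enumerate}
\end{thm}

For regular measures, the transition takes place at
\begin{equation}\label{eq-h}
\mu([r,1))=e^{-c\,h(r)},\qquad h(r):=\Big(\log\frac{e}{1-r}\;\log\log\log\frac{10^7}{1-r}\Big)^{1/2}.
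\end{equation}
Approximation is always possible if $c/|s|$ is large, and it can fail if $c/|s|$ is small (see Example~\ref{exa-LIL}). The function $h$ is the one in Makarov's law of the iterated logarithm \cite{Mak85}.

The only property of $\vp$ that is used in (i) is that $\log\vp'$ is a Bloch function. Recall that $b$ belongs to the Bloch space $\CB$ if $\|b\|_\CB:=\sup_{z\in\D}(1-|z|^2)|b'(z)|$ is finite. Theorem~\ref{thm-domains} will be deduced from the next statement.

\begin{thm}\label{thm-cyclic}
There are absolute constants $a_0,a_1>0$ such that the following holds for every $\beta>0$.
\begin{enumerate}[\rm (i)]
\item If $\CI_\mu(a_0/(p\beta)^2)<\infty$, then every zero-free $F\in A^p_\mu$ with $\|\log F\|_\CB\le\beta$ is cyclic.
\item If $\CI_\mu(a_1/(p\beta)^2)=\infty$, then some zero-free $F\in A^p_\mu$ with $\|\log F\|_\CB\le\beta$ is not cyclic.
\end{enumerate}
\end{thm}

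When $\beta$ and $s$ are allowed to vary, the constants play no role and we get an exact criterion.

\begin{cor}\label{cor-iff}
Under Hypotheses~\ref{hypo}, the following are equivalent.
\begin{enumerate}[\rm (i)]
\item $\CI_\mu(a)<\infty$ for every $a>0$.
\item Every zero-free $F\in A^p_\mu$ with $\log F\in\CB$ is cyclic.
\item For every $s\ne0$ and every $(\mu,s)$-admissible Jordan domain $\Omega$, the polynomials are dense in $A^p_{\mu,s}(\Omega)$.
\end{enumerate}
\end{cor}

The positive statements come from a pointwise estimate, which does not involve $p$ or $\mu$.

\begin{thm}[Dominated approximation]\label{thm-dominated}
Let $F=e^b$, where $b(0)=0$ and $\|b\|_\CB\le\beta$. Then there are functions $g_n\in H^\infty$ such that $g_nF\to1$ locally uniformly in $\D$ and
\[
|g_n(z)F(z)|\le \max\big\{|F(z)|,\;K e^{C_0\beta h(|z|)}\big\}\qquad (z\in\D).
\]
Here $C_0$ is an absolute constant, and $K$ does not depend on $n$ or $z$.
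\end{thm}

The proofs rely on Makarov's description of Bloch functions by martingales \cite{Mak90}. The functions $g_n$ are built scale by scale, in the spirit of the arguments of Korenblum and Roberts. For the negative statements, we use a variant of Kahane's $4$-adic construction \cite{Kah69}. The idea that cyclicity is destroyed by almost maximal growth on a massive set is taken from Borichev and Hedenmalm \cite{BH97}. Here that growth has to be achieved by a Bloch function, and this is what brings in the test \eqref{eq-test}.

\subsection{Consequences of the approximation theorems}
Power weights pass the test for all $a>0$. This settles the density problem for Bers spaces.

\begin{thm}\label{thm-Bers}
Let $\Omega$ be a Carath\'eodory domain, and let $pq>1$. If the Bers space defined by \eqref{eq-Bers} contains the constants, then the polynomials are dense in it.
\end{thm}

No integrability beyond the obviously necessary one is assumed. In particular, $pq$ may be the smallest exponent for which $\rho_\Omega^{2-pq}$ is integrable. We have not found this critical case in the literature.

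Next, let $A_W$ be the Wiener algebra of power series $f=\sum f_nz^n$ with $\sum|f_n|<\infty$. An element $\vp$ of an algebra is a \emph{generator} if the polynomials in $\vp$ are dense. A generator of $A_W$ has to be one-to-one on $\overline\D$, and the converse was the subject of \cite{NSS63}. Newman \cite{New64} proved it when $\vp'\in H^1$, and Hedberg \cite{Hed65} when
\begin{equation}\label{eq-Hedberg}
\sum_{n\ge2} n(\log n)^\gamma|\vp_n|^2<\infty\qquad\text{for some }\gamma>1 .
\end{equation}
Consider the Dirichlet-type spaces $\CD_\alpha$ and the Besov space $B^{1/2}_{2,1}$, with norms
\[
\Big(\sum_{n\ge0}(n+1)^\alpha|f_n|^2\Big)^{1/2}
\qquad\text{and}\qquad
|f_0|+\sum_{j\ge0}\Big(\sum_{2^j\le n<2^{j+1}}n|f_n|^2\Big)^{1/2}.
\]
By the Cauchy--Schwarz inequality, $B^{1/2}_{2,1}$ is contained in $A_W$ and contains all functions that satisfy \eqref{eq-Hedberg}.

\begin{thm}\label{thm-generators}
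Let $\mathcal A$ be either $B^{1/2}_{2,1}$ or $\CD_\alpha$ with $1<\alpha<2$. If $\vp\in\mathcal A$ is one-to-one on $\overline\D$, then $\vp$ is a generator of $\mathcal A$ and of $A_W$.
\end{thm}

\subsection{Contents}
Section~\ref{sec-prelim} collects the facts on Poisson integrals and martingales that we need. In Section~\ref{sec-dominated} we prove Theorem~\ref{thm-dominated} and part (i) of Theorem~\ref{thm-cyclic}. Part (ii) is proved in Section~\ref{sec-noncyclic}. Section~\ref{sec-domains} contains the proofs of Theorem~\ref{thm-domains}, Corollary~\ref{cor-iff} and Theorem~\ref{thm-Bers}, and a discussion of the test. Theorem~\ref{thm-generators} is proved in Section~\ref{sec-generators}.

\section{Preliminaries on Bloch functions and martingales}\label{sec-prelim}

The letters $C$ and $c$ stand for positive absolute constants, which may change from line to line. We write $x\lesssim y$ for $x\le Cy$, and $x\lesssim_\theta y$ if the constant may depend on $\theta$.

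\subsection{Arcs and Poisson integrals}
We put $|E|=m(E)$ for $E\subset\T$. For $k\ge0$, let $\CF_k$ be the family of the $4^k$ arcs $\{e^{2\pi it}: j4^{-k}\le t<(j+1)4^{-k}\}$, and let $\EE_k$ be the operator of averaging over these arcs. All martingales refer to this filtration of the probability space $(\T,m)$. Put
\[
r_k:=1-4^{-k},\qquad R_k:=\{r_k\le|z|<r_{k+1}\},\qquad
W_I:=\{r\zeta\in R_k:\ \zeta\in I\}\quad(I\in\CF_k).
\]
The sets $W_I$ cover $\D$, and their hyperbolic diameters are uniformly bounded.

We write $P_z(\zeta)=(1-|z|^2)/|\zeta-z|^2$ for the Poisson kernel, $P[u]$ for the Poisson integral of $u$, and $\omega(z,E)=P[\one_E](z)$. There is an absolute constant $c_0>0$ such that
\begin{equation}\label{eq-c0}
\omega(z,I)\ge c_0\qquad(z\in W_I).
\end{equation}

\begin{lemma}\label{lem-Poisson}
Let $u$ be a bounded measurable function on $\T$, and let $k\ge0$.
\begin{enumerate}[\rm (i)]
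\item If $\EE_ku=0$ and $\EE_k|u|\le M$, then $|P[u](z)|\le 4M\,4^{-k}/(1-|z|)$ for $z\in\D$.
\item If $|u(\zeta)-u(\eta)|\le M\log(e+4^k|\zeta-\eta|)$ for all $\zeta,\eta\in\T$, then $|P[u](r\zeta)-u(\zeta)|\lesssim M$ for $r_k\le r<1$ and $\zeta\in\T$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $u$ has mean zero on each arc of $\CF_k$,
\[
|P[u](z)|\le\sum_{I\in\CF_k}\big(\operatorname{osc}_IP_z\big)\int_I|u|\,dm\le M4^{-k}\operatorname{Var}P_z ,
\]
and the total variation of $P_z$ on $\T$ is at most $4/(1-|z|)$.

(ii) It suffices to observe that $\omega(r\zeta,\{\eta:|\eta-\zeta|>2^j4^{-k}\})\lesssim2^{-j}$ for all $j\ge0$.
\end{proof}

\subsection{The martingale of a Bloch function}
The next lemma is essentially due to Makarov \cite{Mak90}. We include a proof of the form that we need.

\begin{lemma}\label{lem-martingale}
Let $b(0)=0$, $\|b\|_\CB\le\beta$ and $X=\operatorname{Re}b$. There is a real martingale $\{S_k\}$ with $S_0=0$ such that, for all $k\ge0$ and $\zeta\in\T$,
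\begin{enumerate}[\rm (a)]
\item $|X(r\zeta)-S_k(\zeta)|\lesssim\beta$ if $r_k\le r\le r_{k+1}$;
\item $|S_{k+1}(\zeta)-S_k(\zeta)|\lesssim\beta$;
\item $|X(z)-P[S_k](z)|\lesssim\beta\,4^{-k}/(1-|z|)$ for $z\in\D$;
\item $|P[S_k](r\zeta)-S_k(\zeta)|\lesssim\beta$ if $r_k\le r<1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $b$ is Lipschitz with respect to the hyperbolic metric, with constant $\lesssim\beta$. Put $X_r(\zeta)=X(r\zeta)$. If $k\ge1$, $I=\{e^{it}:t'\le t<t''\}\in\CF_k$ and $r\ge r_k$, then
\[
\Big|\frac{d}{dr}\int_{t'}^{t''}b(re^{it})\,dt\Big|
=\frac{|b(re^{it''})-b(re^{it'})|}{r}\lesssim\beta\log\frac{e|I|}{1-r}.
\]
The integral of the right hand side over $[r_k,1)$ is $\lesssim\beta|I|$. Therefore $S_k:=\lim_{r\to1}\EE_kX_r$ exists and $|S_k-\EE_kX_{r_k}|\lesssim\beta$. This is trivially true also for $k=0$. Clearly, $\{S_k\}$ is a martingale. Now (a) follows from the Lipschitz property, and (b) follows from (a) with $r=r_{k+1}$.

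For $r<1$, the function $b(rz)$ also has Bloch seminorm at most $\beta$, and its martingale is $\{\EE_jX_r\}$. By (b), the terms of the series
\[
X_r-\EE_kX_r=\sum_{j\ge k}(\EE_{j+1}-\EE_j)X_r
\]
are $\lesssim\beta$ in modulus. Applying Lemma~\ref{lem-Poisson}~(i) to each term and letting $r\to1$, we get (c).

Finally, (a) and the Lipschitz property give $|S_k(\zeta)-S_k(\eta)|\lesssim\beta\log(e+4^k|\zeta-\eta|)$. So (d) is a consequence of Lemma~\ref{lem-Poisson}~(ii).
\end{proof}

We will use Azuma's inequality in its maximal form: if a real martingale starts at $0$ and its differences are bounded by $d$ in modulus, then the probability that it exceeds $x\ge0$ during the first $n$ steps is at most $\exp(-x^2/(2nd^2))$.

\subsection{Two reformulations}
Put
\[
t_k:=\mu([r_k,1)),\qquad \La_k:=\log\frac1{t_k}=\La(k\log4),\qquad
\Sigma_\mu(a):=\sum_{j\ge0}\exp\big(-a\,2^{-j}\La_{2^j}^2\big).
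\]
Then $t_0=1$, and $t_k$ is positive, non-increasing and tends to $0$. If $2^j\log4\le x\le2^{j+1}\log4$, then
\[
\tfrac13\,2^{-j}\La_{2^j}^2\le \La(x)^2/x\le 2\cdot2^{-j-1}\La_{2^{j+1}}^2 .
\]
Consequently,
\begin{equation}\label{eq-series}
\Sigma_\mu(a/3)<\infty\ \Longrightarrow\ \CI_\mu(a)<\infty\ \Longrightarrow\ \Sigma_\mu(2a)<\infty .
\end{equation}

\begin{lemma}\label{lem-cyclic}
A function $F\in A^p_\mu$ is cyclic if and only if $H^\infty F$ is dense in $A^p_\mu$, and this happens if and only if $1$ belongs to the closure of $H^\infty F$.
\end{lemma}

\begin{proof}
Since integral means increase with the radius, dominated convergence shows that the dilations of any $f\in A^p_\mu$ converge to $f$. Hence the polynomials are dense in $A^p_\mu$. The Fej\'er means of any $g\in H^\infty$ converge to $g$ boundedly in $\D$, so that $H^\infty F$ and the set of polynomial multiples of $F$ have the same closure. This closure is invariant under multiplication by polynomials, and the lemma follows.
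\end{proof}

\section{Dominated approximation and cyclicity}\label{sec-dominated}

Both Theorem~\ref{thm-dominated} and Theorem~\ref{thm-cyclic}~(i) are consequences of the following fact.

\begin{prop}\label{prop-dominated}
There is an absolute constant $c_1>0$ with the following property. Let $F=e^b$, where $b(0)=0$ and $\|b\|_\CB\le\beta$. Let $\{\la_k\}_{k\ge0}$ be a non-decreasing sequence of non-negative numbers such that
\begin{equation}\label{eq-upper}
\sum_{j\ge0}\exp\big(-c_1\beta^{-2}\,2^{-j}\la_{2^j}^2\big)<\infty .
\end{equation}
Then there are $g_n\in H^\infty$ and a constant $K$ such that $g_nF\to1$ locally uniformly and
\begin{equation}\label{eq-domination}
|g_nF|\le\max\{|F|,\;Ke^{2\la_k}\}\quad\text{on }R_k,\qquad\text{for all $n$ and $k$.}
\end{equation}
\end{prop}

\begin{proof}
Let $X=\log|F|$, and let $\{S_k\}$ be the martingale of Lemma~\ref{lem-martingale}. Fix a large integer $n$ and put $N=2^n$. We will take $\log|g_n|$ equal to the Poisson integral of $-S_N$ plus two corrections. The first one makes $\log|g_n|\lesssim\beta\sqrt N$. The second one makes $|g_n|\le1$ at the points where $X$ grows too much after time $N$.

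\smallskip
\emph{Step 1. The first correction.}
For $j\ge1$, put
\[
\Delta_j:=S_{2^j}-S_{2^{j-1}},\qquad u_j:=\EE_{2^{j-1}}\Delta_j^--\Delta_j^- ,
\]
where $\Delta_j=\Delta_j^+-\Delta_j^-$ is the decomposition into positive and negative parts. By the orthogonality of martingale differences, $\EE_{2^{j-1}}\Delta_j^2\lesssim\beta^22^j$. Hence $\EE_{2^{j-1}}u_j=0$ and
\begin{equation}\label{eq-uj}
\EE_{2^{j-1}}|u_j|\le C\beta2^{j/2},\qquad u_j\le C\beta2^{j/2},\qquad
u_j-\Delta_j=\EE_{2^{j-1}}\Delta_j^--\Delta_j^+\le C\beta2^{j/2}.
\end{equation}
Let $n'=\lfloor n/2\rfloor$ and $U_n:=\sum_{n'<j\le n}u_j$. Since $|S_{2^{n'}}|\lesssim\beta2^{n/2}$, there is an absolute constant $C_1$ such that
\begin{equation}\label{eq-Mn}
U_n-S_N=-S_{2^{n'}}+\sum_{n'<j\le n}(u_j-\Delta_j)\le M_n:=C_1\beta\sqrt N .
\end{equation}
By \eqref{eq-uj} and Lemma~\ref{lem-Poisson}~(i), for $z\in R_k$ we have
\begin{equation}\label{eq-PU}
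P[U_n](z)\le C\beta\sum_{j\ge1}2^{j/2}\min\big\{1,\,4^{\,k-2^{j-1}}\big\}\le C\beta\sqrt{k+1}.
\end{equation}
The same lemma shows that $P[U_n]\to0$ locally uniformly as $n\to\infty$, because only indices $j>n'$ occur in $U_n$.

\smallskip
\emph{Step 2. The second correction.}
Let
\[
B_n:=\{\zeta\in\T:\ S_k(\zeta)-S_N(\zeta)>\la_k\ \text{for some }k>N\}.
\]
We apply Azuma's inequality on each arc of $\CF_N$, separately for each range $2^j<k\le2^{j+1}$ with $j\ge n$. For a suitable absolute constant $c_1$, this gives
\[
\EE_N\one_{B_n}\le\sum_{j\ge n}\exp\big(-c_1\beta^{-2}\,2^{-j}\la_{2^j}^2\big).
\]
By \eqref{eq-upper}, the right hand side is at most $c_0/2$ for large $n$, where $c_0$ is the constant in \eqref{eq-c0}. We only consider such $n$. Put
\[
v_n:=\frac{2M_n}{c_0}\big(\EE_N\one_{B_n}-\one_{B_n}\big).
\]
Then $\EE_Nv_n=0$, $|v_n|\lesssim\beta\sqrt N$, and
\begin{equation}\label{eq-vn}
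v_n\le M_n-\frac{2M_n}{c_0}\,\one_{B_n}.
\end{equation}
By Lemma~\ref{lem-Poisson}~(i), for $z\in R_k$ we have
\begin{equation}\label{eq-Pv}
|P[v_n](z)|\lesssim\beta\sqrt N\min\{1,4^{\,k-N}\}\lesssim\beta\sqrt{k+1}.
\end{equation}
The middle expression also shows that $P[v_n]\to0$ locally uniformly.

\smallskip
\emph{Step 3. The functions $g_n$.}
Let $g_n$ be the outer function with $g_n(0)>0$ and $\log|g_n|=P[U_n-S_N+v_n]$. It is bounded, and
\begin{equation}\label{eq-loggF}
\log|g_nF|=\big(X-P[S_N]\big)+P[U_n]+P[v_n].
\end{equation}
By Lemma~\ref{lem-martingale}~(c) and the previous steps, this tends to $0$ locally uniformly. As $g_n(0)F(0)>0$, it follows that $g_nF\to1$ locally uniformly.

Now let $z\in W_I$, where $I\in\CF_k$. We distinguish three cases.

If $k\le N$, then $X(z)-P[S_N](z)\le C\beta$, by Lemma~\ref{lem-martingale}~(c).

If $k>N$ and $S_k-S_N\le\la_k$ on $I$, then $X(z)-P[S_N](z)\le\la_k+C\beta$, by parts (a) and (d) of the same lemma.

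In both of these cases, \eqref{eq-PU}, \eqref{eq-Pv} and \eqref{eq-loggF} give
\[
\log|g_n(z)F(z)|\le\la_k+C\beta\sqrt{k+1}.
\]
The terms of the series \eqref{eq-upper} tend to $0$ and $\{\la_k\}$ is monotone, so $\la_k/\sqrt k\to\infty$. Therefore the last expression is at most $2\la_k+\log K$, for some $K$ independent of $n$ and $k$.

In the remaining case, $k>N$ and $S_k-S_N>\la_k$ on $I$. Then $I\subset B_n$, and \eqref{eq-Mn}, \eqref{eq-vn} and \eqref{eq-c0} yield
\[
\log|g_n(z)|\le2M_n-\frac{2M_n}{c_0}\,\omega(z,I)\le0 .
\]
Hence $|g_n(z)F(z)|\le|F(z)|$. This proves \eqref{eq-domination}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-dominated}]
Take $\la_k=\beta\big(2c_1^{-1}k\log\log(k+3)\big)^{1/2}$. The terms of the series \eqref{eq-upper} are $O(j^{-2})$, and $\la_k\lesssim\beta h(|z|)$ for $z\in R_k$. It remains to apply Proposition~\ref{prop-dominated}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-cyclic}~(i)]
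We may assume that $F(0)=1$. Put $a_0=c_1/32$ and $\la_k=\La_k/(4p)$. By \eqref{eq-series}, the hypothesis implies that $\Sigma_\mu(c_1/(4p\beta)^2)<\infty$, which is \eqref{eq-upper}. Let $g_n$ be the functions given by Proposition~\ref{prop-dominated}. Then
\[
|g_nF|^p\le|F|^p+K^p\,t_k^{-1/2}\qquad\text{on }R_k .
\]
This majorant is integrable, because $F\in A^p_\mu$ and
\[
\sum_{k\ge0}(t_k-t_{k+1})\,t_k^{-1/2}\le2\sum_{k\ge0}\big(t_k^{1/2}-t_{k+1}^{1/2}\big)=2 .
\]
By dominated convergence, $\|g_nF-1\|\to0$. So $F$ is cyclic, by Lemma~\ref{lem-cyclic}.
\end{proof}

\section{Proof of Theorem~\ref{thm-cyclic}~(ii)}\label{sec-noncyclic}

We will construct $F$ so that $|F|^p$ is of the order of $1/\mu([|z|,1))$ on a family of discs that controls all bounded analytic functions.

\subsection{Two estimates on a family of discs}
For $J\in\CF_k$ with $k\ge1$, let $\zeta_J$ be the midpoint of $J$, and put
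\[
z_J:=(1-2|J|)\zeta_J,\qquad D_J:=\{z:|z-z_J|\le|J|/4\}.
\]
These discs are pairwise disjoint and do not contain the origin. Moreover,
\begin{equation}\label{eq-DJ}
\tfrac74|J|\le1-|z|\le\tfrac94|J|,\qquad |z-\eta|\le6|J|\qquad(z\in D_J,\ \eta\in J).
\end{equation}
In particular, $\omega(z,J)\ge c$ on $D_J$. By a \emph{partition} we mean a family of pairwise disjoint arcs from $\bigcup_{k\ge1}\CF_k$ that covers almost all of $\T$.

\begin{lemma}\label{lem-embedding}
For any partition $\CG$ and any $f\in A^p_\mu$,
\[
\sum_{J\in\CG}|J|\;\mu\big([1-|J|,1)\big)\,\max_{D_J}|f|^p\lesssim\|f\|^p .
\]
\end{lemma}

\begin{proof}
Put $f_r^*(\eta)=\sup\{|f(rw)|: w\in\D,\ |w-\eta|\le10(1-|w|)\}$. The Hardy--Littlewood maximal theorem in $L^2$, applied to the subharmonic function $|f(rw)|^{p/2}$, gives
\[
\int_\T(f_r^*)^p\,dm\lesssim\int_\T|f(r\eta)|^p\,dm(\eta).
\]
If $r\ge1-|J|$, $z\in D_J$ and $\eta\in J$, then \eqref{eq-DJ} implies that $r-|z|\ge\frac34|J|$ and $|z-r\eta|\le7|J|$. Hence $\max_{D_J}|f|\le f_r^*$ on $J$, and so
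\[
\sum_{J\in\CG,\ 1-|J|\le r}|J|\max_{D_J}|f|^p\lesssim\int_\T|f(r\eta)|^p\,dm(\eta).
\]
Now integrate with respect to $d\mu(r)$.
\end{proof}

The second estimate goes in the opposite direction. In its proof we control harmonic measure in a disc with holes by means of a Green potential, a device used by Ortega-Cerd\`a and Seip in \cite{OS04}.

\begin{lemma}\label{lem-reverse}
Let $\CG_1,\CG_2,\dots$ be partitions such that each arc of $\CG_{n+1}$ is strictly contained in an arc of $\CG_n$. Then
\[
|g(0)|^p\lesssim\sum_{n\ge1}n^{-4}\sum_{J\in\CG_n}|J|\max_{D_J}|g|^p\qquad(g\in H^\infty).
\]
\end{lemma}

\begin{proof}
Put $\nu(J)=n$ for $J\in\CG_n$. Fix an integer $L$, and let $\CG$ be the finite family of the arcs $J\in\bigcup_n\CG_n$ with $|J|\ge4^{-L}$. Let $\sigma$ be the harmonic measure at $0$ of the domain $O=\D\setminus\bigcup_{J\in\CG}D_J$, and put $\sigma_J=\sigma(\partial D_J)$. Green's function of $\D$ is
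\[
G(z,w)=\frac12\log\Big(1+\frac{(1-|z|^2)(1-|w|^2)}{|z-w|^2}\Big).
\]
Since $G(\cdot,z_J)\ge c$ on $\partial D_J$ and $G(0,z_J)\le4|J|$, the maximum principle gives
\begin{equation}\label{eq-sigmaJ}
\sigma_J\lesssim|J|,\qquad\text{and also}\qquad\sigma|_\T\le m .
\end{equation}
Consider the bounded harmonic function
\[
\Phi(z):=\sum_{J\in\CG}\big(2\omega(z,J)-G(z,z_J)\big),\qquad z\in O .
\]
We claim that for $z\in\overline O\cap\D$ and $\delta=1-|z|$,
\begin{equation}\label{eq-Phi}
\Big|\Phi(z)-2\sum_{J\in\CG,\ |J|\ge\delta}\omega(z,J)\Big|\le C .
\end{equation}

Let $J\in\CG$ and $\eta\in J$. As $|z-z_J|\ge|J|/4$, we have $|J|+|z-\eta|\lesssim|z-z_J|$. Therefore
\begin{equation}\label{eq-G}
G(z,z_J)\lesssim\int_J\frac{\delta\,dm(\eta)}{(|J|+|z-\eta|)^2}\le\omega(z,J).
\end{equation}
The first inequality shows that the sum of $G(z,z_J)$ over $J\in\CG\cap\CF_k$ is $\lesssim\delta4^k$. So the sum over all $J\in\CG$ with $|J|\ge\delta$ is bounded by an absolute constant.

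For $|J|<\delta$, we have
\begin{equation}\label{eq-G2}
|G(z,z_J)-2\omega(z,J)|\lesssim\frac{|J|}{\delta}\,\omega(z,J).
\end{equation}
Indeed, this follows from \eqref{eq-G} if $|J|\ge\delta/20$. Otherwise, $|z-\eta|\ge\delta$, $|\eta-z_J|\le6|J|$ and $1-|z_J|^2=4|J|(1-|J|)$, so that
\[
\frac{(1-|z|^2)(1-|z_J|^2)}{|z-z_J|^2}=4|J|\,P_z(\eta)\big(1+O(|J|/\delta)\big)\qquad(\eta\in J).
\]
This quantity is $O(|J|/\delta)$. Hence $G(z,z_J)=2|J|P_z(\eta)(1+O(|J|/\delta))$, and \eqref{eq-G2} follows by averaging over $\eta\in J$. For $4^{-k}<\delta$, the sum of the right hand sides of \eqref{eq-G2} over $J\in\CF_k$ is $4^{-k}/\delta$. Summing over these $k$, we obtain \eqref{eq-Phi}.

By \eqref{eq-Phi}, $\Phi(0)\le C$. An arc $J\in\CG$ is strictly contained in $\nu(J)-1$ arcs $J'\in\CG$. For $z\in\partial D_J$, each of them satisfies $|J'|\ge4|J|\ge1-|z|$ and $\omega(z,J')\ge c$. Thus $\Phi\ge c\,\nu(J)-C$ on $\partial D_J$. On $\T$, apart from finitely many points, the boundary values of $\Phi$ are $2H_L$, where $H_L=\sum_{J\in\CG}\one_J$. The equality $\Phi(0)=\int\Phi\,d\sigma$ now gives
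\begin{equation}\label{eq-moment}
\sum_{J\in\CG}\sigma_J\,\nu(J)+\int_\T H_L\,d\sigma\le C .
\end{equation}
In particular, $\sigma(\T)\le|\{H_L\le x\}|+C/x$ for every $x>0$. Since $H_L\to\infty$ almost everywhere as $L\to\infty$, we conclude that $\sigma(\T)\to0$.

Finally, $|g|^{p/5}$ is bounded and subharmonic. By H\"older's inequality,
\[
\begin{split}
|g(0)|^{p/5}&\le\sum_{J\in\CG}\sigma_J\max_{D_J}|g|^{p/5}+\|g\|_\infty^{p/5}\sigma(\T)\\
&\le\Big(\sum_{J\in\CG}\sigma_J\,\nu(J)\Big)^{4/5}\Big(\sum_{J\in\CG}\sigma_J\,\nu(J)^{-4}\max_{D_J}|g|^p\Big)^{1/5}+\|g\|_\infty^{p/5}\sigma(\T).
\end{split}
\]
To finish, use \eqref{eq-sigmaJ} and \eqref{eq-moment}, and let $L\to\infty$.
\end{proof}

\subsection{A random walk}
For $k\ge1$, let $\xi_k$ be the function that takes the values $0,1,-1,0$ on the four consecutive quarters of each arc of $\CF_{k-1}$. The $\xi_k$ are independent and identically distributed. Put $Y_0=0$ and $Y_k=\xi_1+\dots+\xi_k$. We write $\PP$ and $\EE$ for the probability $m$ and the corresponding expectation. Then
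\[
\pi_k(x):=\PP(Y_k=x)=4^{-k}\binom{2k}{k+x}.
\]

\begin{lemma}\label{lem-walk}
\quad
\begin{enumerate}[\rm (i)]
\item For $\theta>0$ and integers $\ell\ge1$, $k\ge0$,
\[
\EE\Big[e^{\theta Y_k};\ \max_{i\le k}Y_i<\ell\Big]\lesssim_\theta e^{\theta\ell}\ell^{-2}.
\]
\item There is an absolute constant $c_2>0$ such that if $\{\la_k\}$ is non-negative, non-decreasing and unbounded, and $\sum_j\exp(-c_22^{-j}\la_{2^j}^2)=\infty$, then $\limsup_k(Y_k-\la_k)=\infty$ almost surely.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $1\le x\le k$. Since $\pi_k$ decreases on the positive integers and $\EE Y_k^2=k/2$, we have $\pi_k(x)x^3/3\le\sum_{y=1}^xy^2\pi_k(y)\le k/4$. Hence
\[
\pi_k(x)-\pi_k(x+1)=\frac{2x+1}{k+x+1}\,\pi_k(x)\le\frac3{x^2}.
\]
For $x>k$, the left hand side vanishes. By the reflection principle, for any integer $d\ge1$,
\[
\PP\Big(Y_k=\ell-d,\ \max_{i\le k}Y_i<\ell\Big)=\pi_k(\ell-d)-\pi_k(\ell+d)\le\frac{24d^2}{\ell^2}.
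\]
The inequality follows from the preceding estimate if $d\le\ell/2$, and it is trivial otherwise. Multiply by $e^{\theta(\ell-d)}$ and sum over $d$.

(ii) We use the standard consequence of Stirling's formula that $\PP(Y_n\ge x)\ge c\exp(-Cx^2/n)$ for $0\le x\le n/4$. Put $c_2=32C$, and consider the independent events $\{Y_{2^j}-Y_{2^{j-1}}\ge4\la_{2^j}\}$. The indices with $4\la_{2^j}>2^{j-1}/4$ contribute a finite amount to the series in the hypothesis. Therefore the sum of the probabilities of these events is infinite, and almost surely infinitely many of them occur. When the $j$-th one occurs, $|Y_k|\ge2\la_k$ for $k=2^j$ or for $k=2^{j-1}$. Thus $\limsup(|Y_k|-\la_k)=\infty$ almost surely. By symmetry, the event $\{\limsup(Y_k-\la_k)=\infty\}$ has probability at least $1/2$. It is a tail event, so its probability is $1$.
\end{proof}

\subsection{The construction}

\begin{prop}\label{prop-construction}
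Let $\theta>0$, and suppose that $\Sigma_\mu(c_2/\theta^2)=\infty$. Then there is a function $b$ with $b(0)=0$ and $\|b\|_\CB\le C_2$, where $C_2$ is an absolute constant, such that $F=e^{\theta b/p}$ belongs to $A^p_\mu$ and
\begin{equation}\label{eq-half}
|g(0)|^p\le\tfrac12\,\|gF\|^p\qquad(g\in H^\infty).
\end{equation}
\end{prop}

\begin{proof}
Let $A>0$ be a number to be chosen at the end, and put $L_n=e^An^{-2}$.

\smallskip
\emph{Step 1. The martingale.}
We define recursively a martingale $\{S_k\}$ and stopping times $\sigma_n$, $\tau_n$. Set $S_0=0$, $Z_k=t_ke^{\theta S_k}$, $\sigma_1=0$, and
\[
\tau_n=\min\{k\ge\sigma_n:Z_k\ge L_n\},\qquad
\sigma_{n+1}=\min\{k\ge\tau_n:Z_k<L_{n+1}\},
\]
\[
S_{k+1}=\begin{cases}S_k+\xi_{k+1}&\text{if }\sigma_n\le k<\tau_n\text{ for some }n,\\ S_k&\text{otherwise.}\end{cases}
\]
In words, the martingale moves until $Z$ reaches the level $L_n$, and then it rests until $Z$ has dropped below $L_{n+1}$.

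If $\sigma_n$ is finite, then so is $\tau_n$ almost surely, by Lemma~\ref{lem-walk}~(ii) with $\la_k=\La_k/\theta$. If $\tau_n$ is finite, then so is $\sigma_{n+1}$, because $t_k\to0$. As $Z_0=1<L_1$, we have $Z_{\sigma_n}<L_n$ for every $n$, and $\sigma_n<\tau_n<\sigma_{n+1}$. Since $Z_{k+1}\le e^\theta Z_k$,
\begin{equation}\label{eq-Ztau}
L_n\le Z_{\tau_n}\le e^\theta L_n .
\end{equation}
Let $\CG_n$ be the family of the arcs $J\in\CF_k$, $k\ge1$, on which $\tau_n=k$. These families are partitions and satisfy the hypothesis of Lemma~\ref{lem-reverse}.

\smallskip
\emph{Step 2. Integrability.}
Let us show that
\begin{equation}\label{eq-cost}
\EE\sum_{k\ge0}(t_k-t_{k+1})\,e^{\theta S_k}<\infty .
\end{equation}
By \eqref{eq-Ztau}, the indices $\tau_n\le k<\sigma_{n+1}$ contribute at most $Z_{\tau_n}\le e^\theta L_n$.

To treat the indices $\sigma_n\le k<\tau_n$, we condition on an arc $I\in\CF_{i_0}$ on which $\sigma_n=i_0$. Let $x$ be the value of $S_{i_0}$ on $I$. For $k\ge i_0$, let $\ell_k$ be the least integer such that $t_ke^{\theta(x+\ell_k)}\ge L_n$. Then $1\le\ell_{i_0}\le\ell_{i_0+1}\le\cdots$ and
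\begin{equation}\label{eq-ell}
t_ke^{\theta(x+\ell_k)}\le e^\theta L_n .
\end{equation}
If $k<\tau_n$, then $S_k=x+Y_k-Y_{i_0}$ and $Y_i-Y_{i_0}<\ell_i\le\ell_k$ for $i_0\le i\le k$. Hence Lemma~\ref{lem-walk}~(i) gives
\[
\EE\big[e^{\theta S_k}\one_{\{k<\tau_n\}}\,\big|\,I\big]\lesssim_\theta e^{\theta(x+\ell_k)}\ell_k^{-2}.
\]
Group together the indices $k$ with a given value $\ell_k=\ell$. The sum of $t_k-t_{k+1}$ over such a group is at most $t_{k'}$, where $k'$ is its first index. By \eqref{eq-ell}, the conditional expectation of the contribution of all indices $\sigma_n\le k<\tau_n$ is $\lesssim_\theta L_n\sum_{\ell\ge1}\ell^{-2}$. Since $\sum_nL_n<\infty$, we get \eqref{eq-cost}.

\smallskip
\emph{Step 3. The Bloch function.}
The difference $d_k=S_k-S_{k-1}$ satisfies $|d_k|\le1$, and it vanishes on the first and the last quarter of every arc of $\CF_{k-1}$. It follows by induction that the values of $S_k$ on two adjacent arcs of $\CF_k$ differ by at most $2$. Indeed, this is clear if both arcs lie in the same arc of $\CF_{k-1}$, and otherwise the difference is inherited from $S_{k-1}$.

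Given $\zeta,\eta\in\T$, take the largest $i\le k$ such that they lie in equal or adjacent arcs of $\CF_i$. Then
\begin{equation}\label{eq-Zyg}
|S_k(\zeta)-S_k(\eta)|\le2+2(k-i)\lesssim\log(e+4^k|\zeta-\eta|).
\end{equation}
By Lemma~\ref{lem-Poisson}~(i), the series $X:=\sum_{k\ge1}P[d_k]$ converges locally uniformly, $X(0)=0$, and $|X-P[S_k]|\le C$ on $R_k$. Together with \eqref{eq-Zyg} and Lemma~\ref{lem-Poisson}~(ii), this gives
\begin{equation}\label{eq-XS}
|X(r\zeta)-S_k(\zeta)|\le C\qquad(r_k\le r<r_{k+1},\ \zeta\in\T).
\end{equation}
By \eqref{eq-Zyg}, \eqref{eq-XS} and the bound $|d_k|\le1$, the oscillation of the harmonic function $X$ on each disc $\{w:|w-z|\le(1-|z|)/2\}$ is at most $C$. Hence $(1-|z|)|\nabla X(z)|\le C$. So the analytic function $b$ with $\operatorname{Re}b=X$ and $b(0)=0$ satisfies $\|b\|_\CB\le C_2$. None of the constants in this step depends on $A$, $\theta$ or $\mu$.

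\smallskip
\emph{Step 4. Conclusion.}
Put $F=e^{\theta b/p}$, so that $|F|^p=e^{\theta X}$. By \eqref{eq-cost} and \eqref{eq-XS}, $F\in A^p_\mu$.

Let $J\in\CG_n\cap\CF_k$. The disc $D_J$ lies within bounded hyperbolic distance from $W_J$. Hence \eqref{eq-Ztau} and \eqref{eq-XS} imply that
\[
t_k|F|^p\ge e^{A-C\theta}n^{-2}\qquad\text{on }D_J .
\]
Note that $t_k=\mu([1-|J|,1))$. Applying first Lemma~\ref{lem-reverse} and then Lemma~\ref{lem-embedding}, we find that for $g\in H^\infty$,
\[
|g(0)|^p\lesssim e^{C\theta-A}\sum_{n\ge1}n^{-2}\sum_{J\in\CG_n}|J|\;\mu\big([1-|J|,1)\big)\max_{D_J}|gF|^p
\lesssim e^{C\theta-A}\,\|gF\|^p .
\]
The constants here are absolute. Therefore \eqref{eq-half} holds if $A$ is large enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-cyclic}~(ii)]
Put $\theta=p\beta/C_2$ and $a_1=3c_2C_2^2$. By \eqref{eq-series}, the hypothesis implies that $\Sigma_\mu(c_2/\theta^2)=\infty$. The function $F$ of Proposition~\ref{prop-construction} satisfies $F(0)=1$ and $\|\log F\|_\CB\le\beta$. Suppose that $g_nF\to1$ in $A^p_\mu$ for some $g_n\in H^\infty$. Then $\|g_nF\|\to1$. Also $g_n(0)\to1$, because $|f(0)|\le\|f\|$ for all $f\in A^p_\mu$. This contradicts \eqref{eq-half}, and so $F$ is not cyclic.
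\end{proof}

\section{Density of polynomials and discussion of the test}\label{sec-domains}

We need three classical results.
\begin{itemize}
\item Any conformal map $\vp$ of $\D$ satisfies $\|\log\vp'\|_\CB\le6$ (see \cite{Pom92}).
\item If $\vp$ is locally univalent in $\D$ and $\|\log\vp'\|_\CB<1$, then $\vp$ maps $\D$ conformally onto a bounded Jordan domain whose boundary is a quasicircle (Becker \cite{Bec72}; see also \cite{Pom92}).
\item On a Carath\'eodory domain, every bounded analytic function is the pointwise limit of a uniformly bounded sequence of polynomials (the Farrell--Rubel--Shields theorem; see \cite{RS64}).
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm-domains}]
Put $F=(\vp')^{s/p}$. The map $f\mapsto(f\circ\vp)F$ is an isometry of $A^p_{\mu,s}(\Omega)$ onto $A^p_\mu$, and it takes $H^\infty(\Omega)$ onto $H^\infty F$. Thus $\Omega$ is $(\mu,s)$-admissible if and only if $F\in A^p_\mu$. In that case, by Lemma~\ref{lem-cyclic}, $H^\infty(\Omega)$ is dense if and only if $F$ is cyclic.

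(i) Put $\kappa_0=a_0/36$. Theorem~\ref{thm-cyclic}~(i), with $\beta=6|s|/p$, shows that $F$ is cyclic. If $\Omega$ is a Carath\'eodory domain, then the closure of the polynomials contains $H^\infty(\Omega)$, by the Farrell--Rubel--Shields theorem and dominated convergence.

(ii) Put $\kappa_1=4a_1$. By Theorem~\ref{thm-cyclic}~(ii), there is a zero-free non-cyclic $F\in A^p_\mu$ with $\|\log F\|_\CB\le|s|/(2p)$. Let $\vp$ be a primitive of $F^{p/s}$. Then $\|\log\vp'\|_\CB\le1/2$, and by Becker's theorem $\Omega=\vp(\D)$ has the required properties.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-iff}]
Condition (i) implies (ii) and (iii), by the first parts of Theorems~\ref{thm-cyclic} and~\ref{thm-domains}. If $\CI_\mu(a)=\infty$ for some $a$, then the same is true for all smaller $a$. So the second parts of these theorems apply when $\beta$ and $s$ are large, and both (ii) and (iii) fail.
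\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-Bers}]
We have $\rho_\Omega(\vp(z))\,|\vp'(z)|=(1-|z|^2)^{-1}$. Hence the Bers space is $A^p_{\mu,s}(\Omega)$, where $s=pq$ and $d\mu$ is a constant multiple of $(1-r^2)^{pq-2}r\,dr$. For this measure, $\La(x)=(pq-1)x+O(1)$, so that $\CI_\mu(a)<\infty$ for all $a>0$. Now apply Theorem~\ref{thm-domains}~(i).
\end{proof}

\begin{exa}
Let $\gamma>0$, and consider the weights
\[
w_\gamma(r)=\frac1{1-r}\,\exp\Big(-\Big(\log\frac e{1-r}\Big)^\gamma\Big).
\]
For the corresponding measure, $\La(x)\sim x^\gamma$. Hence $\CI_\mu(a)$ is finite for all $a>0$ if $\gamma>1/2$, and infinite for all $a>0$ if $\gamma\le1/2$. Therefore the polynomials are dense in the Bergman space with weight $w_\gamma(|\vp^{-1}|)$, on every Jordan domain on which this weight is integrable, if and only if $\gamma>1/2$. Approximation can also fail for each of the weights $(1-r)^{-1}\big(\log\frac e{1-r}\big)^{-\alpha}$ with $\alpha>1$, since then $\La(x)=O(\log x)$.
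\end{exa}

\begin{exa}\label{exa-LIL}
Suppose that $\La(x)\sim c\,(x\log\log x)^{1/2}$, as is the case in \eqref{eq-h}. The integrand of $\CI_\mu(a)$ is then $x^{-1}(\log x)^{-ac^2+o(1)}$. So the integral converges if $ac^2>1$ and diverges if $ac^2<1$. By Theorem~\ref{thm-domains}, the polynomials are dense for all admissible Jordan domains if $c>|s|\kappa_0^{-1/2}$, and they are not dense for some admissible quasidisc if $c<|s|\kappa_1^{-1/2}$.
\end{exa}

This example shows that, for a fixed $s$, the constants in Theorem~\ref{thm-domains} do matter. Our proofs give different values of $\kappa_0$ and $\kappa_1$, and we do not decide the range between them.

\begin{que}
In Example~\ref{exa-LIL}, is there a single critical value of $c/|s|$? If so, does it coincide with the best constant in Makarov's law of the iterated logarithm for $\log|\vp'|$?
\end{que}

\section{Generators of the Wiener algebra}\label{sec-generators}

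\begin{proof}[Proof of Theorem~\ref{thm-generators}]
For a function $f$ on $\D$, let $M_2(r,f)$ be its quadratic mean over the circle of radius $r$. It is well known that the norm of $\mathcal A$ is equivalent to $|f(0)|+N(f')$, where
\[
N(f)=\int_0^1\frac{M_2(r,f)}{(1-r)^{1/2}}\,dr
\qquad\text{or}\qquad
N(f)=\Big(\int_0^1M_2(r,f)^2(1-r)^{1-\alpha}\,dr\Big)^{1/2},
\]
according as $\mathcal A=B^{1/2}_{2,1}$ or $\mathcal A=\CD_\alpha$. The dominated convergence theorem holds for $N$: if $f_n\to0$ pointwise and $|f_n|\le f$ with $N(f)<\infty$, then $N(f_n)\to0$.

We may assume that $\vp'(0)=1$. Let $g_n$ be the functions given by Theorem~\ref{thm-dominated} for $F=\vp'$. For each $\ep>0$, the function $e^{6C_0h(|z|)}$ is $O((1-|z|)^{-\ep})$, and so its $N$-norm is finite. Since $N(\vp')<\infty$, it follows that
\[
N(z^jg_n\vp'-z^j)\to0\qquad(n\to\infty)
\]
for every $j\ge0$. The domain $\Omega=\vp(\D)$ is a Jordan domain. Hence, for fixed $j$ and $n$, there are polynomials $Q_i$ such that $Q_i\circ\vp\to z^jg_n$ pointwise and boundedly in $\D$. Then
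\[
N\big((Q_i\circ\vp)\vp'-z^jg_n\vp'\big)\to0\qquad(i\to\infty).
\]
Each $(Q_i\circ\vp)\vp'$ is the derivative of a polynomial in $\vp$ that vanishes at $z=0$. We conclude that $z^{j+1}$ belongs to the closure in $\mathcal A$ of the polynomials in $\vp$. Since the polynomials in $z$ are dense in $\mathcal A$, the function $\vp$ generates $\mathcal A$. Finally, $\mathcal A$ is continuously and densely embedded in $A_W$, so $\vp$ also generates $A_W$.
\end{proof}

\begin{rem}
The assertion about $\CD_\alpha$ is false for $\alpha=2$. There are conformal maps $\vp$ onto Jordan domains such that $\vp'$ is a non-constant singular inner function (see \cite{DSS66, Kah69}). Such a map belongs to $\CD_2$, but the derivative of any polynomial in $\vp$ lies in the proper closed subspace $\vp'H^2$ of $H^2$.
\end{rem}

\end{document}
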